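\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\Ind{\operatorname{Ind}}

\begin{document}

\title{Genericity of Eisenstein series and their residues on covers of the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(g,\mathbf s)$ be an Eisenstein series, induced from generic cuspidal data, on the $r$-fold cover of a split symplectic or special orthogonal group of rank $n$. We show that for every $r$ and every parabolic subgroup its values at a point of the positive chamber generate a generic representation. For two families of covers the zeros of a standard $L$-function must be excluded. If $r/\gcd(r,2)>2n+1$, then the residues of maximal parabolic series in the right half plane are generic too, and for $Sp_{2n}$ and $SO_{2n+1}$ so are all square integrable residues. For covers of $GL_m$ we extend the theorem of Friedberg and Ginzburg to all parabolic subgroups and narrow its exceptional case.
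\end{abstract}

\maketitle

\section{Introduction}

On a linear group, the Whittaker coefficient of an Eisenstein series induced from generic cuspidal data is essentially the reciprocal of a product of $L$-functions (Shahidi \cite{Sh}). On a cover, local Whittaker functionals are not unique and the coefficient is in general not Eulerian. It is then unclear whether it can vanish identically at a given point outside the region of convergence, or whether it survives in a residue.

Friedberg and Ginzburg \cite{F-G} answered this for covers of $GL_{n_1+n_2}$ and cuspidal data on $GL_{n_1}\times GL_{n_2}$. Nonzero values and residues generate generic representations, except possibly for residues at $s=\frac{n\pm1}{2n}$ when $n_1=n_2=n$. They point out that their argument depends on a feature of the unipotent orbits of $GL_m$ that other groups lack, and that elsewhere they can handle only special cases. The later work known to us concerns theta representations (Cai \cite{C}, Friedberg-Ginzburg \cite{F-G2}) or is local (Gao \cite{Gao2}, Gao-Wang-Zou \cite{G-W-Z}). In particular, the Iwahori-spherical representations of a tame cover of high degree are all generic (Gao-Gurevich-Karasiewicz \cite{G-G-K}, Karasiewicz \cite{Kar}). This does not give a global Whittaker coefficient.

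Here we treat symplectic and orthogonal groups with arbitrary generic cuspidal data. Theorem~\ref{th2} concerns values, for all degrees and all parabolic subgroups. For a maximal parabolic it covers every $s\ne0$ with $\Re(s)\ge0$. Theorem~\ref{th3} concerns residues on covers of high degree, with no condition at the ramified places. For odd degree covers of $SO_{2n+1}$ its bound on the degree is optimal. Theorem~\ref{th1}, a by-product, deals with individual forms on covers of $GL_m$.

We attach to a form $\varphi$ a Gelfand-Graev or Fourier-Jacobi coefficient on a smaller group $H$. If $\varphi$ is not generic, the Siegel constant term of this function is a constant term of $\varphi$ with its exponent shifted by $\frac12$. The Maass-Selberg relation on $H$ then forces an intertwining operator to have a kernel, and we rule this out. The constant term computation follows the tower property of Ginzburg-Rallis-Soudry \cite{G-R-S}, the comparison of exponents comes from \cite{F-G}, and truncation is used as by Zagier \cite{Za}. We also borrow Kim's use of the unitary dual to exclude poles \cite{Kim} and Shahidi's comparison of Plancherel measures through global functional equations \cite{Sh2}.

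We do not settle the case of residues on covers of low degree, which are sometimes not generic. Nor do we treat residues from non-maximal parabolic subgroups of $SO_{2n}$, or the exceptional groups.

\section{Notation and Preliminaries}

Let $F$ be a number field containing the $r$-th roots of unity. Put
$$\rho=r/\gcd(r,2),\qquad \nu=|\det|,\qquad [J]=J(F)\backslash J(\A).$$
Let $G=SO(V)$ or $Sp(V)$ be split of rank $n$. Its $r$-fold cover is its inverse image in Matsumoto's $r$-fold cover of $SL(V)(\A)$. The blocks of a Levi subgroup commute in this cover, and each block $GL_k$ carries the Savin cover. We write a cover with the same letter as the underlying group. Set
$$\delta=\begin{cases}1&\text{if $G=Sp_{2n}$ and $r\equiv2\bmod4$, or $G=SO_{2n}$ and $4\mid r$,}\\0&\text{otherwise.}\end{cases}$$

Automorphic forms are genuine, smooth and of uniform moderate growth. Induction and exponents are normalized. The letters $\tau,\sigma$ denote irreducible unitary cuspidal representations, trivial on the central subgroup $\mathbb R_{>0}$ when there is one. Fix a maximal unipotent subgroup $N$ and a nondegenerate character $\psi$ of $[N]$. A form is \emph{generic} if its $\psi$-Whittaker function is not identically zero, and a representation is generic if it contains such a form. On Levi subgroups we use the restriction of $\psi$.

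The theory of Eisenstein series on covers is in M\oe glin-Waldspurger \cite{M-W}. A maximal parabolic series with cuspidal data has the same poles, with the same orders, as its intertwining operator. It has none on the unitary axis. Those in the right half plane are real and simple, with square integrable residues (\cite{M-W}, IV.3.11).

\subsection{Fourier coefficients}

Write $V=X\oplus V'\oplus X^*$, with $X,X^*$ dual isotropic subspaces of dimension $k$. Let $P=(GL(X)\times G')U\supset N$ be the stabilizer of $X$, and let $N'=N\cap G'$. A bar over a parabolic subgroup or its radical denotes the opposite one. The orthogonal case with $V'=0$ is postponed to Remark~\ref{up}.

Identify the Lie algebra of $G$ with $\wedge^2V$ or $\mathrm{Sym}^2V$, and write the product as juxtaposition. There is a decomposition
$$V'=L\oplus Fb_l\oplus Fb_{l-1}\oplus\dots\oplus Fb_{-l}$$
with the following properties. The index $l$ lies in $\Z$ for orthogonal $G$ and in $\frac12+\Z$ for symplectic $G$. The vector $b_a$ pairs only with $b_{-a}$. The space $L$ is an anisotropic line if $G=SO_{2n}$ and is zero otherwise. If $b_a$ has degree $a$ and $L$ has degree $0$, then $\mathfrak n'=\mathrm{Lie}\,N'$ is the part of positive degree. Finally, $\psi$ is nontrivial on each line $Fb_{a+1}b_{-a}$ and trivial on $Lb_1$ and $XL$.

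Let $H$ be the special orthogonal or symplectic group of $X\oplus L\oplus X^*$, and let $Q=GL(X)U_H$ be the stabilizer of $X$ in $H$. Let $B_j$ be the span of the $b_a$ with $a>j$. For $j\in l+\Z$ with $0\le j\le l$, let $D_j$ be the unipotent group with Lie algebra
$$\mathfrak n'+XX+XL+XB_{-j}+X^*B_j.$$
Extend $\psi|_{N'}$ trivially on the other summands. This is a character of $D_j$, since $[XB_{-j},X^*B_j]$ has degree at least $2$ and $[XL,X^*B_j]\subset LB_j$. Let $\varphi_j$ be the corresponding Fourier coefficient of a form $\varphi$, and put
$$\cC\varphi(g)=\int_{[N']}\int_{[U]}\varphi(ung)\,\overline{\psi(n)}\,du\,dn.$$
Write $f\equiv f'$ if, for all $g$, the function $m\mapsto(f-f')(mg)$ is orthogonal to the cusp forms on $[GL(X)]^1$. Along $GL(X)$, the cuspidal part of $\cC\varphi$ is a finite sum of terms $\delta_P^{1/2}\nu^s(\log\nu)^b\eta$, with $\eta$ a cusp form invariant under $\mathbb R_{>0}$. We call the numbers $s$ the \emph{exponents} of $\cC\varphi$. Its \emph{leading $(\tau,s)$-term} is obtained by projecting the part of exponent $s$ to $\tau$ and taking the coefficient of the highest power of $\log\nu$ that occurs.

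\begin{lemma}\label{mira}
If $\varphi$ is not generic, then $\varphi_l\equiv\cC\varphi$.
\end{lemma}

\begin{proof}
Expand along $UN'/D_l\cong Xb_{-l}$. This gives
$$\varphi_l(g)-\cC\varphi(g)=\sum_{\gamma\in P_k(F)\backslash GL_k(F)}h(\gamma g),$$
where $P_k$ is the mirabolic subgroup and $h$ is the coefficient of $\varphi$ for the character $\psi|_{UN'}$. Replace $g$ by $mg$ and integrate over $m\in[GL_k]$ against $\bar\eta\nu^z$, with $\eta$ a cusp form. Unfolding the sum and then the Whittaker expansion of $\eta$, we obtain the Rankin-Selberg integral $\int W_\varphi(mg)\overline{W_\eta(m)}\nu(m)^z\,dm$, which is zero.

These steps converge absolutely for large $\Re(z)$. Indeed, by integration by parts, $h(mg)$ is bounded by a fixed power of the height of $m$ times a rapidly decreasing function of the last row of $m$, and $W_\eta$ decreases rapidly in the simple roots. The lemma follows by Mellin inversion.
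\end{proof}

Let $Y_a=\exp(X^*b_a)$ and $Y=\prod_{a>0}Y_a$. One passes from $D_{j+1}$ to $D_j$ by replacing $Xb_{-j}$ with $X^*b_{j+1}$. Both normalize $D_j\cap D_{j+1}$ and preserve its character, and their bracket is a perfect pairing into $Fb_{j+1}b_{-j}$. Root exchange (\cite{G-R-S}, Lemma 7.1) involves only unipotent elements, so it applies to covers. It gives
\begin{equation}\label{exch}
\varphi_j(g)=\int_{Y_{j+1}(\A)}\varphi_{j+1}(yg)\,dy.
\end{equation}
If $f$ is any $(D_{j+1},\psi)$-equivariant function of uniform moderate growth, then
\begin{equation}\label{four}
f(yxg)=\psi([y,x])f(yg),\qquad y\in Y_{j+1}(\A),\quad x\in\exp(Xb_{-j})(\A).
\end{equation}
Hence $y\mapsto f(yg)$ is a Schwartz function, and its Fourier transform is $x\mapsto\int f(yxg)\,dy$. So the integral in \eqref{exch} is an injective operator on such functions, and it preserves uniform moderate growth.

Let $Z=\exp(\mathfrak n'+(X+X^*)B_0)$. It is normalized by $H$. If $G$ is orthogonal, extend $\psi|_{N'}$ trivially to $Z$ and let $\Phi(h)$, $h\in H(\A)$, be the corresponding coefficient of $\varphi$. If $G$ is symplectic, let $\omega$ be the Weil representation of $Z\rtimes H$ in which $N'$ acts by $\psi$, realized on Schwartz functions $\phi$ on $X^*(\A)$. With $\theta_\phi$ the theta series, put
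$$\Phi(h)=\int_{[Z]}\varphi(zh)\overline{\theta_\phi(zh)}\,dz.$$
When $V'=0$ we choose $\omega$ so that $U$ acts by $\psi$ at some point of $X^*(F)$. In the symplectic case $\Phi$ lives on a cover of $H$ of degree $2r$, $r/2$ or $r$, according as $r$ is odd, $r\equiv2\bmod4$ or $4\mid r$.

For $(D_l,\psi)$-equivariant $f$ (or $U$-invariant $f$, if $V'=0$) define the iterated integral
$$Rf(h)=\int_{Y(\A)}f(yh)\,\overline{\omega(yh)\phi(0)}\,dy,$$
omitting the last factor if $G$ is orthogonal. Let $\tau_H=\tau$ in the orthogonal case. In the symplectic case let $\tau_H=\tau\otimes\bar\gamma$, where $\gamma$ is the Weil factor. Put $I(z)=\Ind_Q^H(\tau_H\nu^z)$, and let $M(z)$ be the intertwining operator from $I(z)$ to $\Ind_{\bar Q}^H(\tau_H\nu^z)$. If $H=SO_2$ then $M(z)$ is the identity. Images under $R$ are understood as spans over all $\phi$.

\begin{lemma}\label{R}
(a) If $\varphi$ is not generic, the constant term of $\Phi$ along $U_H$ satisfies $\Phi^{U_H}\equiv R(\cC\varphi)$.

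(b) The map $R$ annihilates no nonzero $G(\A)$-stable space. It sends functions that transform by $\tau\nu^s$ under $GL(X)$ into $I(s+\frac12)$.

(c) If $\Sigma$ is a nonzero $G'(\A)$-stable space of Whittaker functions, then $R$ maps $\Ind_P^G(\tau\nu^s\otimes\Sigma)$ onto a dense subspace of $I(s+\frac12)$. The same holds locally.
\end{lemma}

\begin{proof}
(a) In the orthogonal case $ZU_H=D_0$, so $\Phi^{U_H}=\varphi_0$. In the symplectic case with $V'\ne0$, unfolding the theta series gives
$$\Phi^{U_H}(h)=\int_{Y_{1/2}(\A)}\varphi_{1/2}(yh)\,\overline{\omega(yh)\phi(0)}\,dy.$$
Thus $\Phi^{U_H}=R\varphi_l$ by \eqref{exch}. Since $GL(X)$ normalizes each $Y_a$, the map $R$ respects $\equiv$, and Lemma~\ref{mira} applies. If $V'=0$, then $\Phi^{U}$ is a sum over $\xi\in X^*(F)$ of a Fourier coefficient of $\varphi$ times $\overline{\omega(h)\phi(\xi)}$. The term $\xi=0$ is $R(\cC\varphi)$. The others form a sum over $P_k(F)\backslash GL_k(F)$, to which the proof of Lemma~\ref{mira} applies.

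(b) The first claim follows from \eqref{four} and the freedom in $\phi$. For the second, $\delta_P^{1/2}\delta_Q^{-1/2}=\nu^{l+1/2}$. In the orthogonal case the change of variables in $Y$ contributes $\nu^{-l}$. In the symplectic case it contributes $\nu^{-l-1/2}$, and $\omega$ contributes $\bar\gamma\nu^{1/2}$.

(c) Choose $W\in\Sigma$ with $W(1)=1$, a function $\phi$ with $\phi(0)\neq0$, and any sufficiently large finite set of places $S$. Outside $S$ take the spherical section. By \eqref{four} only integral points of $Y$ contribute there. At $S$ take the section supported in $P\bar U$ with values $\beta(\bar u)\,\eta\otimes W$, where $\beta\in C_c^\infty(\bar U(F_S))$ and $\eta\in\tau$. The group $Y\bar U_H$ is closed in $\bar U$, and $yh\in P\bar U$ only if $h\in Q\bar U_H$. So the image contains every section with values $\beta'(\bar u)\eta$, where $\beta'\in C_c^\infty(\bar U_H(F_S))$ is supported near the identity. The translates of these span a dense subspace.
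\end{proof}

For a general linear group the exchange can be continued all the way to the opposite parabolic.

\begin{proposition}\label{gl}
Let $\varphi$ be a non-generic form on a Kazhdan-Patterson or Savin cover of $GL_{k+l}$. Define $\cC\varphi$ as above for the Levi subgroup $GL_k\times GL_l$, with $N'\subset GL_l$, and define $\bar\cC\varphi$ using $\bar U$ in place of $U$. Then $\bar\cC\varphi\equiv R(\cC\varphi)$, where $R$ is now the injective operator of adelic integration over the first $l-1$ rows of $\bar U$. In particular, if $\tau\nu^s$ occurs in $\cC\varphi$, then $\tau\nu^{s+1}$ occurs in $\bar\cC\varphi$.
\end{proposition}

\begin{proof}
For $1\le j\le l$ take the coefficient of $\varphi$ along the group generated by $N'$, the columns of $U$ of index $>j$, and the rows of $\bar U$ of index $<j$. We pass from $j$ to $j+1$ by exchanging column $j+1$ with row $j$. By the proof of Lemma~\ref{mira}, the first coefficient is $\equiv\cC\varphi$ and the last is $\equiv\bar\cC\varphi$. The shift comes from $\nu^{l/2}\nu^{-(l-1)}=\nu\cdot\nu^{-l/2}$.
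\end{proof}

For the other groups we use the following substitute.

\begin{proposition}\label{MS}
Let $\varphi$ be a non-generic form on $G$, let $f$ be the leading $(\tau,s)$-term of $\cC\varphi$, and put $x=s+\frac12$. Suppose that $-1-s$ is not an exponent of $\cC\varphi$. Fix a $K$-type of $H$, and let $a\ge0$ be the order of the pole of $M(z)$ at $x$ on that $K$-type. Then $\lim_{z\to x}(z-x)^aM(z)$ annihilates the component of $Rf$ of that $K$-type.
\end{proposition}

\begin{proof}
Some element of $G(F)$ interchanges $X$ and $X^*$, normalizes $Z$ and $H$, and fixes $\psi|_{N'}$. (For $SO_{2n+1}$, correct the determinant by $-1_V$. Otherwise the element can be taken in $H$.) So Lemma~\ref{R} describes the cuspidal parts of both $\Phi^{U_H}$ and $\Phi^{\bar U_H}$. They are exponential polynomials. Their exponents, relative to $GL(X)$ and $GL(X^*)$ respectively, are exponents of $\cC\varphi$ increased by $\frac12$, so none equals $-x$. If $H=SO_2$, both constant terms are $\Phi$ itself, and hence $Rf=0$.

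Otherwise let $E(f',z)$ be the Eisenstein series on $H$ attached to a $K$-finite section $f'$ of $\Ind_{\bar Q}^H(\overline{\tau_H}\,\nu^{-z})$. Its constant term along $Q$ involves the transpose ${}^tM(z)f'$. The truncation $\Lambda^TE(f',z)$ is rapidly decreasing, locally uniformly in $z$ away from the poles. Therefore $\int_{[H]}\Phi\cdot\Lambda^TE(f',z)$ is meromorphic. For $f'$ in the dual $K$-type its pole at $x$ has order at most $a$.

For large $\Re(z)$ the integral unfolds, with absolute convergence, to
$$\int_{-\infty}^Te^{zt}\langle\Phi^{\bar U_H}_t,f'\rangle\,dt-\int_T^\infty e^{-zt}\langle\Phi^{U_H}_t,{}^tM(z)f'\rangle\,dt.$$
Here the subscript denotes the normalized constant term at logarithmic height $t$, and the pairing is over $[GL_k]^1\times K$. Both integrals are elementary. The first continues holomorphically to $z=x$, since $-x$ is not an exponent. Let $b$ be the power of $\log\nu$ that accompanies $f$. The coefficient of $(z-x)^{-a-b-1}$ in the second integral is
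$$b!\,\lim_{z\to x}\,(z-x)^a\langle Rf,{}^tM(z)f'\rangle,$$
so this limit vanishes.
\end{proof}

\begin{remark}\label{up}
Suppose that $G=SO_{2k}$, $k\ge2$, and that $\Pi$ is a space of values or residues of a Siegel series with cuspidal data. Form Eisenstein series on $SO_{2k+2}$ from $\chi\nu^z\otimes\Pi$, where $\chi$ is an automorphic representation of $GL_1$ and $z$ is in general position with large real part. If $\Pi$ is not generic then, by unfolding, neither are these. Their exponents along the stabilizer of $X$ are those of $\Pi$ along its Siegel parabolic subgroups. A term $\pi\subset\Ind(\tau\nu^s)$ of the constant term of $\Pi$ is replaced by the image of $\Ind(\chi\nu^z\otimes\pi)$ under the operator interchanging the two blocks, and this operator is an isomorphism at every place. In the proofs below we may therefore replace $G$ by $SO_{2k+2}$, with $G'=SO_2$.
\end{remark}

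\subsection{Intertwining operators}

Let $S$ contain the archimedean places, those dividing $2r$, and those where the data ramify. At $v\notin S$, with residue field of order $q$, a spherical representation has a Satake parameter in the dual group of the cover (Gao \cite{Gao}). Twisting a block by $\nu^z$ multiplies its eigenvalues $t$ by $q^{-\rho z}$. We call the numbers $-\log_q|t|$ the \emph{local exponents}. The dual group of $SO_{2n}$ is $SO_{2n}$. That of $Sp_{2n}$ with $r$ even, or of $SO_{2n+1}$ with $4\nmid r$, is $Sp_{2n}$. In the remaining cases it is $SO_{2n+1}$. Put $e=n-1$, $n-\frac12$, $n$ in these three cases, and $e=\frac{m-1}2$ for $GL_m$.

On Iwahori-fixed vectors, the intertwining operators and hence the invariant Hermitian forms are the same functions of the parameter as for the split linear group with the same dual group (Savin \cite{Sa}; see also \cite{G-G-K}). By the Barbasch-Moy criterion \cite{B-M,B-C}, the parameter of a unitary spherical representation of the cover is then unitary for that linear group. We need two consequences.

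First, unitary spherical functions are bounded, so the local exponents lie in the convex hull of the Weyl orbit of $(e,e-1,\dots)$. The multiset $T$ of local exponents of $\tau$ satisfies $T=-T$ and $\max T\le\frac{k-1}2$. Summing $k$ coordinates, we see that if $\tau\nu^s$ is a block in the cuspidal support of a square integrable form, then
\begin{equation}\label{hull}
\rho\,|\Re(s)|\le e-\tfrac{k-1}2.
\end{equation}

Second, we use the spherical unitary duals of $GL_m$, $SO_{2k+1}$ and $SO_{2k}$ (Tadi\'c \cite{T}, Barbasch \cite{B}, Mui\'c-Tadi\'c \cite{M-T}). Let $[m]=\{\frac{1-m}2,\dots,\frac{m-1}2\}$. The local exponents form a union of strings $[m]$ and of pairs of strings $[m]\pm\alpha$ with $0<\alpha<1$. One has $\alpha<\frac12$ unless $m$ is even and the group is $SO_{2k+1}$, or $m$ is odd and the group is $SO_{2k}$.

For $SO_{2k}$ and $m=1$, values above $\frac12$ occur only with the two unramified characters of order at most two. Fix one of them and let $\beta_1<\dots<\beta_p$ be these values. No $\alpha$ equals a $1-\beta_i$. The number of $\alpha$ in $(1-\beta_1,\frac12]$ is even, and the number in each $(1-\beta_{i+1},1-\beta_i)$ is odd. If $0$ is not a local exponent, the total number of pairs is even. In that case the number of $\alpha<1-\beta_p$ is odd, so each $\beta_i$ can be matched with its own $\alpha<1-\beta_i$.

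The strings of $T$ have length at most $\rho$. Indeed, $\tau_v$ is generic and is a constituent of the representation induced from the twisted theta representations attached to its strings, while a theta representation of $GL_m$ is not generic for $m>\rho$ (\cite{K-P,Gao2}). In particular $\max T<\rho/2$. The same holds for any generic unitary spherical representation of a general linear group.

Let $t=(t_1,\dots,t_k)$ be the parameter of $\tau_H$ in the dual group of $H$, and write $L^S(w,\cdot)$ for Euler products formed from it. Put $L^S(w,\tau)=L^S(w,t)$. This function will be used only when $\delta=1$, and it depends on $\psi$. Let $c_A(z)$, $c_C(z)$, $c_D(z)$ be the quotients $L^S(2\rho z,\cdot)/L^S(2\rho z+1,\cdot)$ for $t\otimes t$, $\mathrm{Sym}^2t$, $\wedge^2t$. Let $c_0(z)=L^S(\rho z,\tau)/L^S(\rho z+1,\tau)$. By the Gindikin-Karpelevich formula \cite{Gao}, the unramified factor $c_H$ of $M(z)$ is given by
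\begin{equation}\label{c}
c_H=\begin{cases}c_D&G=SO_{2n+1},\\ c_0c_D&\delta=1,\\ c_C&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad c_A=c_Cc_D.
\end{equation}

Each of these functions is the unramified factor of a maximal parabolic series with cuspidal data. For $c_D$ use $SO_{2k}$. For $c_C$ use $SO_{2k+1}$, or $Sp_{2k}$ if $4\mid r$. For $c_A$ use $\tau\nu^z\otimes\tau^*\nu^{-z}$ on $GL_{2k}$, where $\tau^*$ is $\tau$ regarded as a representation of $GL(X^*)$. For $c_0$ use $\tau\nu^z\otimes\chi_0$ on $GL_{k+1}$, where $\chi_0$ has parameter $1$.

Two points here need comment. If $G$ is symplectic, we take the datum $\tau$ for $r$ odd and $\tau_H$ for $r$ even. The parameters agree because $\gamma$ is trivial on the lifted coroot $\tilde h_{e_i+e_j}(a)$, and because the symplectic and orthogonal lifts of this coroot differ by the symbol $(-1,a)$. That symbol is trivial at $a=\varpi^\rho$ when the degree is odd or divisible by $4$. Next, the only possible obstruction to the existence of $\chi_0$ is the central element $\tilde h_\alpha(-1)$ in the cover of $SO_3$. It comes from $K_2(\Z)=\langle\{-1,-1\}\rangle$, so it is trivial when $4\mid r$.

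No local intertwining operator vanishes identically at any point, as one sees from sections supported in the open cell. Hence:
\begin{itemize}
\item[$(*)$] A pole of the unramified factor is a pole of the Eisenstein series. So is a pole of a local operator at a point where the unramified factor is not zero.
\end{itemize}

\begin{proposition}\label{zero}
The functions $c_C$ and $c_D$ have no zeros with $\Re(z)\ge\frac12$, $z\ne\frac12$. The product $L^S(w,\tau)$ converges absolutely for $\Re(w)>\frac{\rho+1}2$.
\end{proposition}

\begin{proof}
\emph{Step 1. The series attached to $c_C$, to $c_D$ and to $\tau\nu^z\otimes\tau\nu^{-z}$ have no pole with $z>\frac12$.} A pole gives a unitary spherical representation with local exponents $\pm(T+y)$, where $y=\rho z>\rho/2$. All elements of $T+y$ are positive. We decompose this multiset into strings in two ways.

First take the positive parts of the strings given by the classification. A centered string contributes a string beginning at $\frac12$. A pair with $m\ge2$ contributes two strings beginning at $b$ and $1-b$ for some $0<b<1$, or, if $m=2$ and $\alpha>\frac12$, one string beginning at $\alpha-\frac12$. A pair with $m=1$ contributes $\{\alpha\}$. By the matching above, the initial points have average at most $\frac12$. They all lie in $(0,1)$.

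Next take the strings of $T$ shifted by $y$. Their initial points have average $y-\frac{\bar m-1}2$, where $\bar m\le\rho$ is the average length. They all begin below $y+\frac12$ and end above $y-\frac12$.

In neither decomposition does a string begin one unit after another ends. So in both, the initial points are the positive part of the formal sum $\sum_{a\in T+y}(\{a\}-\{a+1\})$. The two averages are therefore equal, and $2y\le\bar m\le\rho$. This is a contradiction.

\emph{Step 2. The open half plane.} The Dirichlet series $\log L^S(w,t\otimes\bar t)$ has nonnegative coefficients. Let $d$ be its abscissa of convergence. The function $L^S(w,t\otimes\bar t)$ is meromorphic, because its quotient by $L^S(w+1,t\otimes\bar t)$ is. By Landau's theorem it has a pole at $d$, and so does this quotient. By $(*)$ and Step 1, $d\le\rho$. Hence $L^S(w,t\otimes t)$ is holomorphic and nonzero for $\Re(w)>d$, and the claim on $L^S(w,\tau)$ follows from the Cauchy-Schwarz inequality.

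By $(*)$ and Step 1, neither $c_C$ nor $c_D$ has a pole in the region of the proposition. By \eqref{c} it suffices to show that $c_A$ has no zero there. Only the case $d=\rho$, $\Re(z)=\frac12$ remains.

\emph{Step 3. The boundary line.} Assume $d=\rho$. On $\Re(w)=\rho$ the only pole of $L^S(w,t\otimes\bar t)$ is a simple one at $\rho$. So $L^S(w,t\otimes t)$ cannot have two zeros $\rho+iu_1$, $\rho+iu_2$. Otherwise, for $t'=\bar t\oplus tq^{-iu_1}\oplus tq^{-iu_2}$, the function $L^S(w,t'\otimes\bar t')$ would have three polar factors and four vanishing ones at $\rho$, although it is at least $1$ for $w>\rho$.

Poles of a local operator at a finite place are periodic. By $(*)$, the local factors at finite places of the operator $M_A$ attached to $c_A$ are therefore holomorphic on $\Re(z)=\frac12$. So are the archimedean ones, since generic unitary representations of $GL_k(\mathbb R)$ and $GL_k(\mathbb C)$ have exponents in $(-\frac12,\frac12)$. Thus a zero $x$ of $c_A$ on this line gives $M_A(x)=0$. Suppose that there is one.

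As $d=\rho$, there is an irreducible residual representation $\mathcal E$ of $GL_{2k}$ whose constant term lies in $\tau\nu^{-1/2}\otimes\tau\nu^{1/2}$. It has a local exponent at least $\rho/2$, so it is not generic. For large $\Re(z)$, the series on $GL_{3k}$ attached to a section of $\Ind(\mathcal E\otimes\tau^*\nu^{1/2-2z})$ is then not generic either. Let $f_z$ be the constant term of the section along the three blocks. Apply Proposition~\ref{gl} to the term $\tau\nu^{-1/2}$. Up to a fixed Weyl element, it gives
$$R\bigl(W E_{23}(f_z)\bigr)=W E_{12}\bigl(M_A(z)f_z\bigr),$$
where $E_{ij}$ is the Eisenstein series in blocks $i,j$ and $W$ is its Whittaker coefficient.

Continue this identity to $z=x$. There $E_{23}$ is holomorphic because $M_A$ is, and $E_{12}$ is holomorphic because it is on its unitary axis. The right side vanishes, so $WE_{23}(f_x)=0$. The restrictions of the $f_x$ to the last two blocks give all sections. Hence the values of the series attached to $\tau\nu^x\otimes\tau^*\nu^{-x}$ are not generic. But for these values $\cC$ has exponent $x$, and $\bar\cC$ has only the exponent $-x\ne x+1$. This contradicts Proposition~\ref{gl}.
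\end{proof}

\begin{proposition}\label{inj}
If $2\rho\,\Re(x)>k+\delta$, then $c_H$ converges absolutely at $x$, every local operator $M_v(z)$ is holomorphic at $x$, and $M_v(x)$ is injective for every finite $v$.
\end{proposition}

\begin{proof}
Convergence follows from $\max T\le\frac{k-1}2$. Holomorphy follows from $(*)$ and from \eqref{hull} for $H$. For injectivity we may assume $v\in S$. Composing $M_v(z)$ with the reverse operator gives a scalar $j_{H,v}(z)$. Define $j_{A,v},j_{C,v},j_{D,v},j_{0,v}$ in the same way.

Let $\varrho,\varrho'$ be unitary supercuspidal representations, with $\varrho$ on $GL_a$. Off the unitary axis, $\varrho\nu^z\times\varrho'$ can be reducible only if $\varrho'$ is an unramified twist of $\varrho$, and then only if $\Re(z)=\pm u$ for one number $u=u(\varrho)$. We have $u\le a/\rho$. Indeed, for $\rho$-fold Kazhdan-Patterson covers, $u=m/\rho$, where $m\mid a$ is the length of the segment attached to the metaplectic lift of $\varrho$ (Zou \cite{Zo}, Section 3; see also \cite{K-L-Z}). The bound passes to our cover because reducibility is detected by the $j$-function. That function depends only on the restriction to $SL_{2a}$, over which the two covers agree.

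Suppose that the inertial class of $\varrho$ occurs $b$ times in the supercuspidal support of $\tau_v$. Its real exponents $\epsilon$ are symmetric about $0$, and consecutive ones differ by at most $u$. For otherwise $\tau_v$ would be irreducibly induced from three factors: the part of this class above the gap, the mirror image of that part, and the rest. Twisting the first two by $\nu^{\pm y}$ would give irreducible Hermitian, hence unitary, representations for all $y>0$. This is impossible, as their matrix coefficients become unbounded. Therefore
$$|\epsilon|+\frac u2\le\frac{bu}2\le\frac k{2\rho}.$$

Now factor the operators into rank one operators with supercuspidal data, which have poles only on their unitary axes. We find that all the operators in question and their reverses are holomorphic for $\Re(z)>k/2\rho$. Moreover $j_{A,v}\ne0$ there, and $j_{0,v}\ne0$ for $\Re(z)>(k+1)/2\rho$.

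The global functional equations and \eqref{c} give, up to constants,
$$\prod_{v\in S}j_{C,v}\,j_{D,v}=\prod_{v\in S}j_{A,v},$$
and they express $\prod_Sj_{H,v}$ as $\prod_Sj_{D,v}$, $\prod_Sj_{0,v}j_{D,v}$ or $\prod_Sj_{C,v}$. The archimedean factors have finitely many zeros and poles on a vertical line. So $\prod_Sj_{H,v}$ has finitely many zeros on $\Re(z)=\Re(x)$. A zero of $j_{H,v}$ at a finite place is periodic and would give infinitely many. Hence $j_{H,v}(x)\ne0$, and $M_v(x)$ is injective.
\end{proof}

At a complex place a generic irreducible representation is a full principal series. Its exponents are the real numbers $\beta$ with $|\xi|=|\cdot|_v^\beta$, where $\xi$ runs over the inducing characters. A principal series of one of our groups with all exponents in $(-\frac12,\frac12)$ is irreducible. On the minimal $K$-type an intertwining operator is a product of nowhere vanishing factors, one for each relevant root, and a factor has a pole when the inducing character is trivial on the coroot. For the last two facts see Duflo \cite{D}.

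\begin{lemma}\label{arch}
Let $v$ be complex. The exponents of $\tau_v$ satisfy $|\beta|\le k/2\rho$. If $\sigma$ is generic on a group of the same type as $G$ and of smaller rank, the exponents of $\sigma_v$ satisfy $|\beta|\le e/\rho$, where $e$ is the constant of $G$.
\end{lemma}

\begin{proof}
Since $\tau_v$ is Hermitian, the local operator for $\tau\nu^z\otimes\tau\nu^{-z}$ has a pole at $z=|\beta|$. If $2\rho|\beta|>k$, the unramified factor converges absolutely there, and $(*)$ contradicts \eqref{hull}. For $\sigma$, choose $\chi$ on $GL_1$ so that $\chi_v$ matches the unitary part of the given inducing character or of its inverse. The local operator for $\chi\nu^z\otimes\sigma$ then has a pole with $\Re(z)=|\beta|$, and $\rho|\beta|>e$ leads to the same contradiction.
\end{proof}

\section{Main Theorems}

By a \emph{Laurent coefficient} of an Eisenstein series at $\mathbf s=(s_1,\dots,s_t)$ we mean any linear combination of its values, derivatives and iterated residues there, for any sections.

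\subsection{The case of $GL_m$}

\begin{theorem}\label{th1}
On a Kazhdan-Patterson or Savin cover of $GL_m$, let $\varphi\ne0$ be a Laurent coefficient at $\mathbf s$ of the Eisenstein series induced from $\tau_1\nu^{s_1},\dots,\tau_t\nu^{s_t}$. Then $\varphi$ is generic, unless for some $i\ne j$ we have both $s_j-s_i=1$ and $\tau_j\cong\tau_i\otimes\chi$ with $\chi^r=1$.
\end{theorem}

For $t=2$, the condition $s_1-s_2=\pm1$ gives the points $\frac{n\pm1}{2n}$ of \cite{F-G}.

\begin{proof}
We show by induction on $m$ that for any non-generic form $\varphi\ne0$, there are cuspidal representations $\tau\nu^s$ and $\tau\nu^{s+1}$ that both occur on blocks of its constant terms. Cusp forms are generic, so there is a least $k<m$ such that the constant term of type $(k,m-k)$ is nonzero. It is cuspidal on $GL_k$. If some translate of it restricts to a nonzero non-generic form on $GL_{m-k}$, we use induction. Otherwise $\cC\varphi\ne0$, and Proposition~\ref{gl} applies.

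For a Laurent coefficient, every cuspidal representation occurring on a block is a twist of some $\tau_i\nu^{s_i}$ by a character of order dividing $r$. The theorem follows.
\end{proof}

\subsection{Values on symplectic and orthogonal groups}

From now on $E(g,\mathbf s)$ is the Eisenstein series on $G$ induced from $\tau_1\nu^{s_1}\otimes\dots\otimes\tau_t\nu^{s_t}\otimes\sigma$. Here $\tau_i$ is on $GL_{k_i}$, and $\sigma$ is a generic cuspidal representation of the classical factor of the Levi subgroup. If that factor is trivial or is $SO_2$, there is no condition on $\sigma$.

\begin{theorem}\label{th2}
Let $r$ be arbitrary. Suppose that $\Re(s_1)>\dots>\Re(s_t)\ge0$, that $s_t\ne0$, and that $E$ is holomorphic at $\mathbf s$. If $\delta=1$, suppose also that $L^S(\rho(s_i+\frac12),\tau_i)\ne0$ for all $i$. Then the representation generated by the values $E(g,\mathbf s)$ is generic.
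\end{theorem}

\begin{proof}
We use induction on $t$. There is nothing to prove if $t=0$ or $G=SO_2$. Take $k=k_1$ and $\tau=\tau_1$, using Remark~\ref{up} if necessary.

The exponents on $GL_k$ of the constant term along $U$ are weighted averages of the numbers $\pm s_i$ (and of $0$, if the classical factor is $SO_2$). None equals $-1-s_1$, and only the identity Weyl element contributes the exponent $s_1$. By independence of exponents, that contribution is holomorphic at $\mathbf s$. It runs over $\Ind_P^G(\tau\nu^{s_1}\otimes\Pi')$, where $\Pi'$ is the space of values at $(s_2,\dots,s_t)$ of the Eisenstein series on $G'$. By induction $\Pi'$ is generic.

Put $x=s_1+\frac12$, and suppose that no value of $E$ is generic. By Lemma~\ref{R}(c), the functions $Rf$ in Proposition~\ref{MS} fill every $K$-type of $I(x)$. Hence $M(z)$ is holomorphic at $x$ and $M(x)=0$. As no local operator vanishes identically, $c_H(x)=0$. This contradicts \eqref{c} and Proposition~\ref{zero}. Here, when $\delta=1$, the numerator of $c_0(x)$ is nonzero by hypothesis and its denominator converges absolutely.
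\end{proof}

The extra hypothesis for $\delta=1$ holds by absolute convergence if $k_i<\rho-1$ or $\Re(s_i)>1/2\rho$. It cannot be dropped in general. On the double cover of $SL_2$, the $\psi$-Whittaker coefficient is an entire multiple of $L^S(s+\frac12,\chi)/L^S(2s+1,\chi^2)$ for a Hecke character $\chi$, and it vanishes at the critical zeros of the numerator.

\subsection{Residues on symplectic and orthogonal groups}

\begin{theorem}\label{th3}
Suppose that $\rho>2n$ if $G$ is orthogonal, and that $\rho>2n+1$ if $G$ is symplectic.

(a) If the parabolic subgroup is maximal, every nonzero residue of $E(g,s)$ in $\Re(s)>0$ is generic.

(b) Let $G=Sp_{2n}$ or $SO_{2n+1}$, and let the parabolic subgroup be arbitrary. Every nonzero square integrable residue of $E(g,\mathbf s)$ is generic. More generally, so is every nonzero Laurent coefficient at a point with
\begin{equation}\label{small}
2\rho\,|\Re(s_i)|+k_i+\delta<\rho\qquad(1\le i\le t),
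\end{equation}
and in particular at any point of the unitary axis.
\end{theorem}

\begin{proof}
In each case the hypothesis gives $\rho>2e+1+\delta$. (For $SO_{2n+1}$ with $4\mid r$, use that $\rho$ is even.) By \eqref{hull}, a square integrable residue therefore satisfies \eqref{small}. Also $r\ge3$, so the archimedean places are complex and the cover splits over $G_\infty$. By Lemma~\ref{arch} and \eqref{small}, all archimedean exponents of the inducing data lie in $(-\frac12,\frac12)$. So every archimedean principal series below is irreducible and generic.

Let $\varphi$ be the form in question, and suppose that it is not generic. We shall find a block $\tau\nu^s$, equal to some $\tau_i\nu^{s_i}$ or $\tau_i^*\nu^{-s_i}$, with the following property. The representation generated by the leading $(\tau,s)$-term of $\cC\varphi$ contains a space
\begin{equation}\label{full}
\pi=\Ind_{P_\infty}^{G_\infty}(\tau_\infty\nu^s\otimes\sigma'_\infty)\otimes\pi_{\mathrm{fin}}\ne0,
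\end{equation}
where $\sigma'_\infty$ is an irreducible representation in its Whittaker model.

This suffices. All exponents of $\cC\varphi$ have real part in $(-\frac12,\frac12)$, so $-1-s$ is not one of them. By \eqref{small}, Proposition~\ref{inj} applies at $x=s+\frac12$. Proposition~\ref{MS} then gives $M(x)R\pi=0$. But by Lemma~\ref{R}, the space $R\pi$ is dense in $I_\infty(x)\otimes J$ for some $J\ne0$. Since $M(x)$ is nonzero at the archimedean places and injective at the finite ones, this is a contradiction.

In case (a) the residue has a single constant term. After interchanging $X$ and $X^*$ it lies in $\Ind_P^G(\tau_1^*\nu^{-s_1}\otimes\sigma)$. This representation is irreducible at infinity, and $\sigma$ is generic. So \eqref{full} follows from the uniqueness of archimedean Whittaker models. For a Siegel parabolic of $SO_{2n}$ we apply Remark~\ref{up}.

In case (b) we use only the following property of $\varphi$. Its cuspidal constant terms are sums of polynomials in the logarithms of the determinants times vectors induced from Weyl conjugates of the data. For these two groups the Weyl conjugates all have the same classical factor $\sigma$. We prove by induction on $t$ that every nonzero form with this property is generic. For $t=0$ this is the assumption on $\sigma$.

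Let $\tau\nu^s$ be the first block of a nonzero cuspidal constant term. The $(\tau,s)$-part of $\varphi^U$ restricts to forms on $G'$ with the same property and $t-1$ blocks. By induction, the leading $(\tau,s)$-term of $\cC\varphi$ is nonzero. In its $G_\infty$-span choose a $K_\infty$-finite vector $f$ that generates an irreducible module. Let $\Sigma$ be the module of Whittaker functions on $G'$ obtained by restricting its translates. The archimedean constituents of $\Sigma$ are irreducible principal series.

The center of the enveloping algebra of $G_\infty$ acts on $f$ by a character, and it acts through the center for the Levi subgroup. On the $GL_k$ factor the latter acts by a fixed character. The resulting map to the center for $G'_\infty$ is onto, because in types $B$ and $C$ the centers are generated by even power sums. Hence $\Sigma$ has an infinitesimal character.

Now a finite length Harish-Chandra module of a complex semisimple group is semisimple if it has an infinitesimal character and all its constituents are generic. This follows from Losev \cite{L}, Theorem 1.3.1, for the principal nilpotent orbit. That theorem embeds the Harish-Chandra bimodules of finite length, modulo those of smaller associated variety, as a full subcategory of the finite dimensional bimodules over the center, equivariant for a finite group. So $\Sigma$ is semisimple at infinity.

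For each summand $\sigma'_\infty$ of $\Sigma$, the representation $\Ind(\tau_\infty\nu^s\otimes\sigma'_\infty)$ is irreducible, so it is isomorphic to the module generated by $f$. This determines $\sigma'_\infty$, since the Weyl group contains all sign changes. Thus $\Sigma$ is isotypic at infinity, and $f$ generates a space of the form \eqref{full}. The theorem follows.
\end{proof}

The bound on the degree is close to optimal. Let $r$ be odd, and consider the theta representation, a square integrable residue of a Borel Eisenstein series. By Gao \cite{Gao2}, its unramified components can be generic only if the shifted action of the Weyl group on the cocharacter lattice, modulo $r$ times the coroot lattice, has a free orbit. For $SO_{2n+1}$ and $Sp_{2n}$ this requires $n$ nonzero classes modulo $r$ that are distinct up to sign, that is, $r>2n$. So among odd degrees the range in Theorem~\ref{th3}(b) is exact for $SO_{2n+1}$, and for $Sp_{2n}$ it leaves out only $r=2n+1$.

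\begin{thebibliography}{G-W-Z}

\bibitem[B]{B} D. Barbasch, The unitary spherical spectrum for split classical groups, J. Inst. Math. Jussieu 9 (2010).

\bibitem[B-C]{B-C} D. Barbasch and D. Ciubotaru, Unitary equivalences for reductive $p$-adic groups, Amer. J. Math. 135 (2013).

\bibitem[B-M]{B-M} D. Barbasch and A. Moy, A unitarity criterion for $p$-adic groups, Invent. Math. 98 (1989); Reduction to real infinitesimal character in affine Hecke algebras, J. Amer. Math. Soc. 6 (1993).

\bibitem[C]{C} Y. Cai, Fourier coefficients for theta representations on covers of general linear groups, arXiv:1602.06614.

\bibitem[D]{D} M. Duflo, Repr\'esentations irr\'eductibles des groupes semi-simples complexes, Lecture Notes in Math. 497, Springer, 1975.

\bibitem[F-G1]{F-G} S. Friedberg and D. Ginzburg, On the genericity of Eisenstein series and their residues for covers of $GL_m$, arXiv:1507.07416.

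\bibitem[F-G2]{F-G2} S. Friedberg and D. Ginzburg, Theta functions on covers of symplectic groups, arXiv:1601.04970.

\bibitem[Ga1]{Gao} F. Gao, The Langlands-Shahidi $L$-functions for Brylinski-Deligne extensions, Amer. J. Math. 140 (2018).

\bibitem[Ga2]{Gao2} F. Gao, Distinguished theta representations for certain covering groups, Pacific J. Math. 290 (2017).

\bibitem[G-G-K]{G-G-K} F. Gao, N. Gurevich and E. Karasiewicz, Genuine pro-$p$ Iwahori-Hecke algebras, Gelfand-Graev representations, and some applications, arXiv:2204.13053.

\bibitem[G-W-Z]{G-W-Z} F. Gao, R. Wang and J. Zou, Wavefront sets for genuine representations of GL-covers of Kazhdan-Patterson or Savin types, arXiv:2604.01585.

\bibitem[G-R-S]{G-R-S} D. Ginzburg, S. Rallis and D. Soudry, The descent map from automorphic representations of $GL(n)$ to classical groups, World Scientific, 2011.

\bibitem[K-L-Z]{K-L-Z} E. Kaplan, E. Lapid and J. Zou, Classification of irreducible representations of metaplectic covers of the general linear group over a non-archimedean local field, arXiv:2206.14731.

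\bibitem[Ka]{Kar} E. Karasiewicz, High degree covers and genericity, arXiv:2611.13988.

\bibitem[K-P]{K-P} D. Kazhdan and S. J. Patterson, Metaplectic forms, Publ. Math. IH\'ES 59 (1984).

\bibitem[Ki]{Kim} H. Kim, Langlands-Shahidi method and poles of automorphic $L$-functions II, Israel J. Math. 117 (2000).

\bibitem[L]{L} I. Losev, Finite-dimensional representations of $W$-algebras, Duke Math. J. 159 (2011).

\bibitem[M-W]{M-W} C. M\oe glin and J.-L. Waldspurger, Spectral decomposition and Eisenstein series, Cambridge Univ. Press, 1995.

\bibitem[M-T]{M-T} G. Mui\'c and M. Tadi\'c, Unramified unitary duals for split classical $p$-adic groups; the topology and isolated representations, in: On certain $L$-functions, Clay Math. Proc. 13, 2011.

\bibitem[Sa]{Sa} G. Savin, On unramified representations of covering groups, J. Reine Angew. Math. 566 (2004).

\bibitem[Sh1]{Sh} F. Shahidi, Eisenstein series and automorphic $L$-functions, Amer. Math. Soc., 2010.

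\bibitem[Sh2]{Sh2} F. Shahidi, A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups, Ann. of Math. 132 (1990).

\bibitem[T]{T} M. Tadi\'c, Classification of unitary representations in irreducible representations of general linear group (non-archimedean case), Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem[Za]{Za} D. Zagier, The Rankin-Selberg method for automorphic functions which are not of rapid decay, J. Fac. Sci. Univ. Tokyo 28 (1981).

\bibitem[Zo]{Zo} J. Zou, Local metaplectic correspondence and applications, arXiv:2209.05852.

\end{thebibliography}

\end{document}
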